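\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the mass concentration comparison for general nonlocal elliptic and parabolic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Talenti-type theorem of Ferone, Piscitelli and Volzone for nonlocal Dirichlet problems with general kernels, under the original hypotheses and including the energy estimate. The equation is tested with the difference between the solution and its $L^2$ projection onto the functions that are less concentrated than the symmetrized solution. The classical Riesz rearrangement inequality is the only nonelementary ingredient. The same test function gives the parabolic comparison without time discretization.
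\end{abstract}

\section{Introduction}

The purpose of this note is to give a simpler proof of the symmetrization theorem of Ferone, Piscitelli and Volzone \cite{FPV}. Let $\Omega\subset\R^N$, $N\ge1$, be bounded and open. Let $K$ and $J$ be nonnegative measurable kernels, with $J$ not a.e.\ zero, such that
\begin{align}
&K(x,y)=K(y,x),\label{K1}\\
&x\mapsto\int_{\R^N}K(x,y)\min\{|x-y|^2,1\}\,dy\ \in L^1_{\rm loc}(\R^N),\label{K2}\\
&K(x,y)\ge J(x-y).\label{K3}
\end{align}
We compare the operators formally given by
\[
\mathcal Lu(x)=\int_{\R^N}K(x,y)\bigl(u(x)-u(y)\bigr)dy,\qquad
\mathcal L^\sharp v(x)=\int_{\R^N}J^\sharp(x-y)\bigl(v(x)-v(y)\bigr)dy.
\]
Here $g^\sharp$ and $g_\sharp$ are the radially decreasing and increasing rearrangements of $|g|$, and $\Omega^\sharp$ is the centered ball with the measure of $\Omega$. Equations are understood in the weak sense of Section~\ref{sec:problems}, which is that of \cite{FPV}.

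\begin{theorem}[{\cite[Theorem 1.1]{FPV}}]\label{thm:ell}
Assume \eqref{K1}--\eqref{K3}, and let $f\in L^2(\Omega)$ and $0\le c\in L^\infty(\Omega)$. Let $u$ and $v$ solve
\begin{equation}\label{ell}
\begin{cases}\mathcal Lu+cu=f&\text{in }\Omega,\\ u=0&\text{in }\R^N\setminus\Omega,\end{cases}
\qquad
\begin{cases}\mathcal L^\sharp v+c_\sharp v=f^\sharp&\text{in }\Omega^\sharp,\\ v=0&\text{in }\R^N\setminus\Omega^\sharp.\end{cases}
\end{equation}
Then
\begin{equation}\label{conc}
\int_{B_r}u^\sharp\,dx\le\int_{B_r}v\,dx\qquad\text{for every }r>0,
\end{equation}
and
\begin{equation}\label{energy}
\begin{split}
&\frac12\iint K(x,y)\bigl(u(x)-u(y)\bigr)^2dx\,dy+\int_\Omega cu^2\,dx\\
&\qquad\le\frac12\iint J^\sharp(x-y)\bigl(v(x)-v(y)\bigr)^2dx\,dy+\int_{\Omega^\sharp}c_\sharp v^2\,dx.
\end{split}
\end{equation}
\end{theorem}

The method also gives the parabolic counterpart, in which rearrangements are taken in $x$ at each fixed time.

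\begin{theorem}[{\cite[Theorem 1.2]{FPV}}]\label{thm:par}
Assume \eqref{K1}--\eqref{K3}, and let $f\in L^2(\Omega\times(0,T))$ and $0\le c\in L^\infty(\Omega\times(0,T))$. Let $u_0\in L^2(\Omega)$ and $v_0=v_0^\sharp\in L^2(\Omega^\sharp)$ satisfy $\int_{B_r}u_0^\sharp\le\int_{B_r}v_0$ for all $r>0$. Let $u$ and $v$ solve
\[
u_t+\mathcal Lu+cu=f\ \text{ in }\Omega\times(0,T),\qquad
v_t+\mathcal L^\sharp v+c_\sharp v=f^\sharp\ \text{ in }\Omega^\sharp\times(0,T),
\]
with zero exterior data and with initial data $u_0$ and $v_0$. Then
\[
\int_{B_r}u^\sharp(x,t)\,dx\le\int_{B_r}v(x,t)\,dx\qquad\text{for every }r>0\text{ and }t\in[0,T].
\]
\end{theorem}

\noindent{\sc Main novelties of the proof.}
The proof of Theorem~\ref{thm:ell} in \cite{FPV} tests the equation with thin truncations of $u$, and reaches an inequality on the level sets through a generalized Riesz inequality and a nonlocal coarea formula. It then argues by contradiction at a maximum point of $r\mapsto\int_{B_r}(u^\sharp-v)$. This requires a discussion of the flat zones of $u^\sharp$, the monotonicity of two integrals of the kernel, and a maximum/minimum principle for the zero order term. Data that change sign need a further step.

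None of these steps is needed here. We write $u=\psi+\varphi$, where $\psi$ is the function nearest to $u$ in $L^2$ among those less concentrated than $v$. The claim \eqref{conc} then says that $\varphi=0$. Exchanging the values of $\varphi$ on two small sets shows that $\varphi$ and $\psi$ increase together, and so $\varphi$ is an admissible test function. If $\E$ and $\E^\sharp$ are the two bilinear forms, the Riesz inequality gives $\E(\psi,\varphi)\ge\E^\sharp(v,\varphi^\sharp)$. Hence
\[
\E(\varphi,\varphi)=\E(u,\varphi)-\E(\psi,\varphi)\le\E(u,\varphi)-\E^\sharp(v,\varphi^\sharp)=\int f\varphi-\int f^\sharp\varphi^\sharp\le0 .
\]
No result of \cite{FPV} is used, and the solutions are never approximated.

\medskip
\noindent{\sc Comments on previous results and on the origin of the tools.}
Comparison by symmetrization for local equations is due to Talenti \cite{Ta}; see \cite{ALT} for lower order terms and parabolic problems. For fractional Laplacians, concentration estimates were obtained through the extension problem in \cite{dBV,VV}, and directly in \cite{FV}. Galiano \cite{Ga} compared $L^p$ norms for integrable radial kernels by iterating the Riesz inequality. Ba\~nuelos and M\'endez-Hern\'andez \cite{BM} treated L\'evy processes, hence translation invariant kernels, by approximation and the Brascamp--Lieb--Luttinger inequality. To our knowledge, the proof in \cite{FPV} is the only earlier one under \eqref{K1}--\eqref{K3}.

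Testing an equation with the difference between the solution and its projection onto a convex set is the idea behind Ouhabaz's invariance criterion \cite{Ou}; see \cite{ADO} for time dependent forms. That criterion is applied to the domination of semigroups in \cite{Ou,MVV,LSW}. The view of Schwarz rearrangement as an abstract modulus appears in \cite[Appendix A]{Be} and in \cite{LSW}. Lemma~\ref{lem:split} is a case of Moreau's proximal decomposition \cite{Mo}. Its finite dimensional version, with the exchange argument, is familiar from the sorted $\ell^1$ norm \cite{SLOPE}. Reducing a nonlocal energy to integrable kernels in order to apply the Riesz inequality is the method of \cite[Section 9]{AL} and \cite[Appendix A]{FS}. Our contribution is the choice of this projection as the test function, together with Proposition~\ref{prop:key}.

\medskip
\noindent{\sc Organization of the paper.}
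Section~\ref{sec:prel} contains the notation, the decomposition and a bilinear P\'olya--Szeg\H o inequality. Theorem~\ref{thm:ell} is proved in Section~\ref{sec:ell}, and Theorem~\ref{thm:par} in Section~\ref{sec:par}.

\section{Notation and preliminaries}\label{sec:prel}

Functions on $\Omega$ or $\Omega^\sharp$ are extended by zero. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2=L^2(\R^N)$, and we set $\delta g(x,y)=g(x)-g(y)$.

\subsection{Rearrangements}

For a set $A$ of finite measure, $A^\sharp$ is the centered ball with the same measure. If $|\{|g|>t\}|<\infty$ for all $t>0$, then $g^\sharp=\int_0^\infty\chi_{\{|g|>t\}^\sharp}\,dt$. We use three classical facts about such functions; see \cite[Theorems 1.14, 3.4 and 3.7]{LL}. They are the bathtub formula, the Hardy--Littlewood inequality and the Riesz inequality:
\begin{gather}
\int_{B_r}g^\sharp=\sup_{|A|=|B_r|}\int_A|g|,\label{bath}\\
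\int|g_1\cdots g_k|\le\int g_1^\sharp\cdots g_k^\sharp\qquad(k=2,3),\label{HL}\\
\iint|g_1(x)g_2(x-y)g_3(y)|\,dx\,dy\le\iint g_1^\sharp(x)g_2^\sharp(x-y)g_3^\sharp(y)\,dx\,dy.\label{Riesz}
\end{gather}
For either value of $k$, \eqref{HL} is the layer cake formula combined with $|\bigcap A_i|\le\min|A_i|=|\bigcap A_i^\sharp|$.

For $g,h\in L^2$ we write $g\prec h$ if
\[
\int_A|g|\le\int_{A^\sharp}h\qquad\text{for every set $A$ of finite measure.}
\]
By \eqref{bath}, this means that $\int_{B_r}g^\sharp\le\int_{B_r}h$ for all $r$. Thus \eqref{conc} reads $u\prec v$.

Let $w=w^\sharp\in L^2$. The sets $\{w>t\}$ are centered balls, and $(w,h)=\int_0^\infty\int_{\{w>t\}}h\,dx\,dt$. Therefore
\begin{equation}\label{weight}
g\prec h\quad\Longrightarrow\quad(w,g^\sharp)\le(w,h).
\end{equation}
Since $g_1+g_2\prec g_1^\sharp+g_2^\sharp$, it follows that $g\mapsto(w,g^\sharp)$ is a seminorm on $L^2$, bounded by $\|w\|\|g\|$. Moreover,
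\begin{equation}\label{dual}
g\prec w\quad\Longleftrightarrow\quad(g,\eta)\le(w,\eta^\sharp)\ \text{ for all }\eta\in L^2.
\end{equation}
Indeed, if $g\prec w$, then $(g,\eta)\le(g^\sharp,\eta^\sharp)\le(w,\eta^\sharp)$ by \eqref{HL} and by \eqref{weight} with weight $\eta^\sharp$. For the converse, take $\eta=\chi_A\operatorname{sign}g$.

\subsection{The nonlocal problems}\label{sec:problems}

For $g,h\in L^2(\Omega)$ put
\[
\E(g,h)=\frac12\iint K(x,y)\,\delta g\,\delta h\,dx\,dy+\int_\Omega c\,g\,h\,dx,
\]
whenever the first integrand is integrable or a.e.\ nonnegative. Let $H=\{g\in L^2(\Omega):\E(g,g)<\infty\}$. Define $\E^\sharp$ and $H^\sharp$ in the same way from $\Omega^\sharp$, $J^\sharp(x-y)$ and $c_\sharp$. The weak solutions of \eqref{ell} are the functions $u\in H$ and $v\in H^\sharp$ such that
\begin{equation}\label{weak}
\E(u,\eta)=(f,\eta)\quad\forall\eta\in H,\qquad\quad\E^\sharp(v,\zeta)=(f^\sharp,\zeta)\quad\forall\zeta\in H^\sharp.
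\end{equation}
Their existence, which the theorems presuppose, is treated in \cite{FKV}.

Both forms are positive definite. Indeed, if $\E(g,g)=0$, then $\int J(z)\|g(\cdot+z)-g\|^2dz=0$ by \eqref{K3}. So $g$ has a period $z\ne0$ and bounded support, and hence $g=0$. The same argument applies to $\E^\sharp$.

By \eqref{K2} and \eqref{K3}, $J$ is integrable outside $B_1$. Hence $J_n=\min\{J,n\}$ belongs to $L^1(\R^N)$, and $J_n^\sharp=\min\{J^\sharp,n\}$. Let $\E_n$ and $\E_n^\sharp$ be the forms obtained from $\E$ and $\E^\sharp$ by replacing their kernels with $J_n(x-y)$ and $J_n^\sharp(x-y)$. Fix a constant $M\ge c$ and set $b=(M-c)\chi_\Omega$, so that $b^\sharp=(M-c_\sharp)\chi_{\Omega^\sharp}$. Expanding $\delta g\,\delta h$, we find on $L^2(\Omega)$ and on $L^2(\Omega^\sharp)$ respectively
\begin{equation}\label{expand}
\E_n(g,h)=\lambda_n(g,h)-(g,S_nh),\qquad\E_n^\sharp(g,h)=\lambda_n(g,h)-(g,S_n^\sharp h).
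\end{equation}
The constant $\lambda_n=\|J_n\|_{L^1}+M$ is the same in both formulas, and
\[
S_nh=\tfrac12\bigl(J_n+J_n(-\,\cdot)\bigr)*h+bh,\qquad S_n^\sharp h=J_n^\sharp*h+b^\sharp h.
\]
These operators are bounded on $L^2$. The kernels $J_n$ and $J_n(-\,\cdot)$ have the same rearrangement. Thus \eqref{Riesz} and \eqref{HL}, with $g_1=\chi_A$, give
\begin{equation}\label{S}
S_nh\prec S_n^\sharp h^\sharp.
\end{equation}

\subsection{A decomposition and a P\'olya--Szeg\H o inequality}

\begin{lemma}\label{lem:split}
Let $u\in L^2(\Omega)$ and $w=w^\sharp\in L^2(\Omega^\sharp)$. Then $u=\psi+\varphi$, where $\psi,\varphi\in L^2(\Omega)$ satisfy
\begin{equation}\label{pair}
\psi\prec w,\qquad(\psi,\varphi)=(w,\varphi^\sharp).
\end{equation}
\end{lemma}

\begin{proof}
The functional $F(\eta)=\frac12\|u-\eta\|^2+(w,\eta^\sharp)$ is continuous, coercive and strictly convex on $L^2$, so it has a unique minimizer $\varphi$. Since $F(\chi_\Omega\varphi)\le F(\varphi)$, we have $\varphi\in L^2(\Omega)$. Put $\psi=u-\varphi$. For $\eta\in L^2$ and $0<t<1$,
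\begin{align*}
0\le F(\varphi+t\eta)-F(\varphi)&\le t\bigl[(w,\eta^\sharp)-(\psi,\eta)\bigr]+\tfrac12t^2\|\eta\|^2,\\
0\le F(\varphi-t\varphi)-F(\varphi)&=t\bigl[(\psi,\varphi)-(w,\varphi^\sharp)\bigr]+\tfrac12t^2\|\varphi\|^2.
\end{align*}
Dividing by $t$ and letting $t\to0$, we get $(\psi,\eta)\le(w,\eta^\sharp)$ for all $\eta$, with equality for $\eta=\varphi$. By \eqref{dual}, this is \eqref{pair}.
\end{proof}

\begin{proposition}\label{prop:key}
If $\psi,\varphi\in L^2(\Omega)$ and $w=w^\sharp\in L^2(\Omega^\sharp)$ satisfy \eqref{pair}, then
\begin{equation}\label{key}
\delta\psi\,\delta\varphi\ge0\ \text{ a.e.}\qquad\text{and}\qquad\E^\sharp(w,\varphi^\sharp)\le\E(\psi,\varphi)\le+\infty.
\end{equation}
In particular, the choice $\psi=\varphi$, $w=\varphi^\sharp$ gives
\begin{equation}\label{PS}
\E^\sharp(\varphi^\sharp,\varphi^\sharp)\le\E(\varphi,\varphi)\qquad\text{for all }\varphi\in L^2(\Omega).
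\end{equation}
\end{proposition}

\begin{proof}
Fix $z\ne0$ and a measurable set $A$ of diameter less than $|z|$. Let $\eta$ be obtained from $\varphi$ by exchanging the values at $x$ and $x+z$ for every $x\in A$. Then $\eta^\sharp=\varphi^\sharp$, so $(\psi,\eta)\le(w,\varphi^\sharp)=(\psi,\varphi)$ by \eqref{dual} and \eqref{pair}. That is,
\[
0\le(\psi,\varphi-\eta)=\int_A\bigl(\psi(x+z)-\psi(x)\bigr)\bigl(\varphi(x+z)-\varphi(x)\bigr)dx.
\]
As $A$ and $z$ are arbitrary, $\delta\psi\,\delta\varphi\ge0$ a.e.\ by Fubini's theorem.

This sign and $K(x,y)\ge J_n(x-y)$ justify the first inequality below. The second follows from \eqref{pair} and \eqref{dual}, and the third from \eqref{S} and \eqref{weight}:
\begin{align*}
\E(\psi,\varphi)\ge\E_n(\psi,\varphi)&=\lambda_n(\psi,\varphi)-(\psi,S_n\varphi)\\
&\ge\lambda_n(w,\varphi^\sharp)-\bigl(w,(S_n\varphi)^\sharp\bigr)\\
&\ge\lambda_n(w,\varphi^\sharp)-(w,S_n^\sharp\varphi^\sharp)=\E_n^\sharp(w,\varphi^\sharp).
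\end{align*}
Both $w$ and $\varphi^\sharp$ are radially decreasing, so $\delta w\,\delta\varphi^\sharp\ge0$. By monotone convergence, the last term tends to $\E^\sharp(w,\varphi^\sharp)$.
\end{proof}

Of the kernels, this proof uses only \eqref{K3} and the integrability of $J_n$. It therefore applies also to the data $\Omega^\sharp$, $J^\sharp$, $c_\sharp$, which are their own symmetrizations. Hence \eqref{PS} holds on $L^2(\Omega^\sharp)$ with $\E^\sharp$ on both sides.

\section{Proof of Theorem \ref{thm:ell}}\label{sec:ell}

{\bf Step 1.} {\it The function $v$ is radially decreasing.}

This is the usual variational argument, also found in \cite{FPV}. By the last observation, $\E^\sharp(v^\sharp,v^\sharp)\le\E^\sharp(v,v)$, and so $v^\sharp\in H^\sharp$. By \eqref{weak} and \eqref{HL},
\[
\E^\sharp(v-v^\sharp,v-v^\sharp)\le2\E^\sharp(v,v)-2\E^\sharp(v,v^\sharp)=2(f^\sharp,v-v^\sharp)\le0.
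\]
Thus $v=v^\sharp$.

\medskip
\noindent{\bf Step 2.} {\it The test function.}

Write $u=\psi+\varphi$ as in Lemma~\ref{lem:split}, with $w=v$. Since $\delta u=\delta\psi+\delta\varphi$ and $\delta\psi\,\delta\varphi\ge0$, we have $|\delta\varphi|\le|\delta u|$ a.e. Therefore $\varphi,\psi\in H$, and $\varphi^\sharp\in H^\sharp$ by \eqref{PS}. From \eqref{key} we obtain
\begin{equation}\label{main}
\E(\varphi,\varphi)=\E(u,\varphi)-\E(\psi,\varphi)\le\E(u,\varphi)-\E^\sharp(v,\varphi^\sharp).
\end{equation}

\noindent{\bf Step 3.} {\it The comparison.}

By \eqref{weak}, the right-hand side of \eqref{main} equals $(f,\varphi)-(f^\sharp,\varphi^\sharp)$, which is nonpositive by \eqref{HL}. Hence $\varphi=0$ and $u=\psi\prec v$. This is \eqref{conc}.

\medskip
\noindent{\bf Step 4.} {\it The energy estimate.}

Since $u\prec v$, \eqref{dual} with $\eta=f$ gives $\E(u,u)=(u,f)\le(v,f^\sharp)=\E^\sharp(v,v)$. This is \eqref{energy}.\qed

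\begin{remark}
The datum $f^\sharp$ in \eqref{ell} may be replaced by any $g=g^\sharp\in L^2(\Omega^\sharp)$ with $f\prec g$. Step 3 then uses $(f,\varphi)\le(g,\varphi^\sharp)$, which is \eqref{dual}. Step 4 also uses $(v,f^\sharp)\le(v,g)$, which is \eqref{weight}.
\end{remark}

\section{The parabolic comparison}\label{sec:par}

We give $H$ the norm $\|g\|_H^2=\|g\|^2+\iint K(\delta g)^2$, and similarly for $H^\sharp$. A weak solution is a function $u\in L^2(0,T;H)\cap C([0,T];L^2(\Omega))$ with $u_t\in L^2(0,T;H')$ and $u(0)=u_0$, such that for a.e.\ $t$
\[
\langle u_t,\eta\rangle+\E(u,\eta)=(f,\eta)\qquad\forall\eta\in H.
\]
Here $\E$ is formed with $c(\cdot,t)$, and we take $M=\|c\|_\infty$. The definition for $v$ is analogous.

We need a standard difference quotient argument, of the kind used in \cite{AltL}. Recall that $\xi$ is a subgradient of $D$ at $y$ if $D(y)-D(z)\le(\xi,y-z)$ for all $z$.

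\begin{lemma}\label{lem:chain}
Let $V\hookrightarrow X$ be Hilbert spaces, with $X$ acting on $V$ through its scalar product, and let $D:X\to\R$ be continuous. Let $y\in L^2(0,T;V)\cap C([0,T];X)$ with $y'\in L^2(0,T;V')$. Suppose that there is a constant $C$ such that, for a.e.\ $t$, $D$ has a subgradient $\xi(t)\in V$ at $y(t)$ with
\[
\|\xi(t)\|_V\le C\|y(t)\|_V,\qquad\langle y'(t),\xi(t)\rangle\le0.
\]
Then $D(y(\tau))\le D(y(0))$ for all $\tau\in[0,T]$.
\end{lemma}

\begin{proof}
Put $y_s(t)=\bigl(y(t)-y(t-s)\bigr)/s=\frac1s\int_{t-s}^ty'$, so that $\|y_s-y'\|_{L^2(s,T;V')}\to0$ as $s\to0^+$. For a.e.\ $t>s$,
\[
\frac{D(y(t))-D(y(t-s))}s\le\langle y_s(t)-y'(t),\xi(t)\rangle\le C\|y(t)\|_V\|y_s(t)-y'(t)\|_{V'}.
\]
Integrate the outer terms over $(s,\tau)$ and let $s\to0^+$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:par}.}

\smallskip
\noindent{\bf Step 1.} {\it The function $v(t)$ is radially decreasing.}

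Let $\mathcal C$ be the closed convex cone $\{\zeta\in L^2(\Omega^\sharp):\zeta=\zeta^\sharp\}$. We apply Lemma~\ref{lem:chain} with $X=L^2(\Omega^\sharp)$, $V=H^\sharp$, $y=v$ and $D=\frac12\operatorname{dist}(\cdot,\mathcal C)^2$. Fix a time at which $v=v(t)\in H^\sharp$ and the equation holds. Write $v=p+q$, where $p$ is the projection of $v$ onto $\mathcal C$. Then $q$ is the gradient of the convex function $D$ at $v$, and
\[
(q,p)=0,\qquad(q,\zeta)\le0\quad\forall\zeta\in\mathcal C.
\]

A convolution of nonnegative radially decreasing functions is radially decreasing. Indeed, by the layer cake formula it suffices to consider $x\mapsto|B_r\cap B_\rho(x)|$, and every line parallel to $x$ meets these two balls in intervals whose centers are $|x|$ apart. Consequently $\chi_{\Omega^\sharp}S_n^\sharp p\in\mathcal C$, and \eqref{expand} gives $\E_n^\sharp(q,p)=-(q,S_n^\sharp p)\ge0$. It follows that
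\[
\E_n^\sharp(q,q)\le\E_n^\sharp(v,v),\qquad\E_n^\sharp(v,q)\ge0.
\]
Let $n\to\infty$. The first inequality and $\|q\|\le\|v\|$ give $q\in H^\sharp$, with $\|q\|_{H^\sharp}^2\le(1+2M)\|v\|_{H^\sharp}^2$. The second then gives $\E^\sharp(v,q)\ge0$, by dominated convergence. Since $f^\sharp(\cdot,t)\in\mathcal C$,
\[
\langle v_t,q\rangle=(f^\sharp,q)-\E^\sharp(v,q)\le0.
\]
As $D(v_0)=0$, the lemma shows that $v(t)\in\mathcal C$ for all $t\in[0,T]$.

\medskip
\noindent{\bf Step 2.} {\it The comparison.}

Now take $X=L^2(\Omega)\times L^2(\Omega^\sharp)$, $V=H\times H^\sharp$, $y=(u,v)$ and
\[
D(g,w)=\sup_{\eta\in L^2(\Omega)}\Bigl\{\int g\eta-\int w\eta^\sharp-\tfrac12\|\eta\|^2\Bigr\}\ge0.
\]
This function is convex and bounded on bounded sets, hence continuous. By \eqref{dual}, $D(u_0,v_0)=0$.

For each $t$, let $\varphi$ be the function constructed in Lemma~\ref{lem:split} from $u(t)$ and $w=v(t)$. Since $\varphi$ minimizes $F$, it attains the supremum that defines $D(y(t))$. Hence the pair $\xi=(\varphi,-\varphi^\sharp)$ is a subgradient of $D$ at $y(t)$. By \eqref{pair}, we also have $D(y(t))=\frac12\|\varphi\|^2$ and $\|\varphi\|^2\le(u,\varphi)$, so that $\|\varphi\|\le\|u\|$.

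Step 2 of Section~\ref{sec:ell} did not use the equations, so it applies for a.e.\ $t$. Together with \eqref{PS} for $c=0$, it gives $\|\varphi^\sharp\|_{H^\sharp}\le\|\varphi\|_H\le\|u\|_H$. Moreover, \eqref{main} and \eqref{HL} give
\[
\langle y',\xi\rangle=\bigl[(f,\varphi)-(f^\sharp,\varphi^\sharp)\bigr]-\bigl[\E(u,\varphi)-\E^\sharp(v,\varphi^\sharp)\bigr]\le0.
\]
By Lemma~\ref{lem:chain}, $D(y(t))=0$ for all $t\in[0,T]$. Thus $\varphi=0$ and $u(t)=\psi\prec v(t)$.\qed

\noindent 2020 \textit{Mathematics Subject Classification.} 35B45, 35B51, 35R11.

\noindent\textit{Keywords.} Schwarz symmetrization, mass concentration, nonlocal operators, projection onto convex sets.

\end{document}
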